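\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}

\title{Sending a Bivariate Gaussian Source Uncoded over a
  Gaussian MAC with Feedback:\\ A Short Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We revisit the transmission of two correlated Gaussian sequences, by
separate transmitters, over a Gaussian multiple-access channel with
feedback. Lapidoth and Tinguely proved that in the symmetric case
uncoded transmission minimizes the mean squared error, and feedback is
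of no help, as long as the signal-to-noise ratio does not exceed a
threshold set by the source correlation.

We give a short proof of this theorem. It bounds one entropy power from
above and from below, using only the chain rule, the Gaussian
maximum-entropy property, and a quadratic identity. It needs no
rate-distortion function, no capacity bound, and no limiting argument.
\end{abstract}

\section{Introduction}

We revisit a joint source-channel coding problem in which two
transmitters share a Gaussian multiple-access channel whose output is
fed back to both of them, noiselessly and causally. Each transmitter
has a power budget and one component of a memoryless Gaussian pair of
correlation $\rho$. The receiver must reproduce both components with
small mean squared error. Lapidoth and Tinguely \cite[Theorem~2]{LT07}
proved that, for equal budgets and a signal-to-noise ratio (SNR) of at
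most $\rho/(1-\rho^2)$, no scheme does better than sending scaled
source symbols.

We prove this theorem by bounding the entropy power of the channel
output given the second source component. If a scheme beat uncoded
transmission, then the power constraints would force this quantity
below its uncoded value, while the quality of the reconstructions would
force it to be at least that value. Each of the two bounds is one short
chain of inequalities. The proof in \cite{LT07} relies on the explicit
rate-distortion function of the Gaussian pair, on Ozarow's bounds
\cite{Oz84} in terms of the correlation of the channel inputs, on a
separate converse at the threshold SNR, on time-sharing, and on a limit
along schemes that attain the optimal distortion. We use none of these.
What replaces them is a factorization of the entropy power into two
factors that can be bounded directly, and a weighting of the two output
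bounds under which the correlation of the inputs cancels.

The closest related work is \cite{LT07} and its journal version
\cite{LT10}, which also treats unequal powers. The problem without
feedback is studied in \cite{LT10nofb}. The theorems below are all due
to Lapidoth and Tinguely; our contribution is their proof. We also owe
to \cite{LT07} the idea of asking how well Transmitter~2 can estimate
the first component from its own component and the feedback. Bounding
the output entropy once with and once without one transmitter's
knowledge is the cut-set argument of Ozarow \cite{Oz84}. Tian, Chen,
Diggavi, and Shamai \cite{TCDS17} certified uncoded schemes for
Gaussian broadcasting without feedback by bounding a weighted sum of
entropy powers from both sides, and our argument is in the same spirit.

\section{Problem Statement}

The source pairs $(S_{1,k},S_{2,k})$, $k=1,\ldots,n$, are independent
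and identically distributed (IID) zero-mean Gaussians. Both components
have variance $\sigma^2>0$, and their correlation coefficient is
$\rho\in[0,1]$. Boldface denotes $n$-sequences, and
$Y^{k-1}=(Y_1,\ldots,Y_{k-1})$. At time $k$ the inputs and the output
of the channel are
\begin{align*}
X_{i,k} &= f_{i,k}(\bS_i,Y^{k-1}), \qquad i=1,2,\\
Y_k &= X_{1,k}+X_{2,k}+Z_k,
\end{align*}
where the $Z_k$ are IID zero-mean Gaussians of variance $N>0$,
independent of the source. For random $n$-sequences we write
\[
\langle\bU,\bV\rangle=\frac1n\sum_{k=1}^n\Ex[U_kV_k],
\qquad \|\bU\|^2=\langle\bU,\bU\rangle .
\]
A \emph{scheme} consists of encoders $f_{i,k}$ that meet the power
constraints $\|\bX_i\|^2\le P_i$, where $P_1,P_2>0$, and of
reconstructions $\hat\bS_i$ that are functions of $\bY$. Its
distortions are $d_i=\|\bS_i-\hat\bS_i\|^2$.

\begin{dfn}
A pair $(D_1,D_2)$ is \emph{achievable} if some sequence of schemes,
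one for each blocklength $n$, has
$\varlimsup_{n\to\infty}d_i\le D_i$ for $i=1,2$.
\end{dfn}

{\bf Remark:} Unequal variances and negative correlations are covered
as well, since a transmitter can multiply its component by a nonzero
constant and the receiver can undo this.

In the ``symmetric case'' $P_1=P_2=P$, and $D^{\ast}(\sigma^2,\rho,P,N)$
denotes the infimum of $\max\{D_1,D_2\}$ over the achievable pairs.

\section{Main Results}

The \emph{uncoded scheme} sends $X_{i,k}=\sqrt{P_i/\sigma^2}\,S_{i,k}$
and reconstructs $S_{i,k}$ as $\Ex[S_{i,k}|Y_k]$. The theorem we set
out to prove is the following.

\begin{thm}[{\cite[Theorem~2]{LT07}}]\label{thm:sym}
In the symmetric case, if $P(1-\rho^2)\le\rho N$, then
\begin{equation}\label{eq:main}
D^{\ast}(\sigma^2,\rho,P,N)
=\sigma^2\,\frac{N+P(1-\rho^2)}{N+2P(1+\rho)} .
\end{equation}
This distortion is attained by the uncoded scheme, which ignores the
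feedback.
\end{thm}

The same tools give the extension to unequal powers and the general
necessary condition of \cite{LT07}. We include both for completeness;
neither is used for Theorem~\ref{thm:sym}.

\begin{thm}[{\cite[Theorem~3.6]{LT10}}]\label{thm:asym}
Let $(D_1^u,D_2^u)$ be the distortions of the uncoded scheme. If
\begin{equation}\label{eq:asym-cond}
(1-\rho^2)\sqrt{P_1P_2}\le\rho N,
\end{equation}
then no scheme has both $d_1<D_1^u$ and $d_2<D_2^u$. Thus
$(D_1^u,D_2^u)$ is a boundary point of the set of achievable pairs.
\end{thm}

{\bf Note:} With $w=(1-\rho^2)\sqrt{P_1P_2}$, the condition given in
\cite{LT10} factors as
$(w-\rho N)(w+\rho N+2\rho(1-\rho^2)P_2)\le0$, so it is the same as
\eqref{eq:asym-cond}.

For the last statement, $R(D_1,D_2)$ is the least mutual information
between $(S_1,S_2)$ and a reconstruction pair with mean squared errors
at most $D_1$ and $D_2$.

\begin{thm}[{\cite[Theorem~1]{LT07}}]\label{thm:nec}
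For every achievable $(D_1,D_2)$, some $\tilde\rho\in[0,1]$ satisfies
\begin{align*}
R(D_1,D_2)&\le\frac12\ln\frac{N+P_1+P_2+2\tilde\rho\sqrt{P_1P_2}}{N},\\
D_i&\ge\frac{\sigma^2(1-\rho^2)N}{N+P_i(1-\tilde\rho^2)},\qquad i=1,2.
\end{align*}
\end{thm}

\section{Proofs}

The proof of Theorem~\ref{thm:sym} is contained in
Sections~\ref{sec:main} and~\ref{sec:lemmas}. Throughout, we scale the
source so that $\sigma^2=1$ and consider one scheme of one blocklength
$n$. We take $\hat\bS_i=\Ex[\bS_i|\bY]$, which can only lower the
distortions, and we write $\bE_i=\bS_i-\hat\bS_i$, so that
$d_i=\|\bE_i\|^2$. The entropy power of $\bU$ given $\bT$ is
\[
v(\bU|\bT)=\frac{1}{2\pi e}\exp\Bigl(\frac2n\,h(\bU|\bT)\Bigr),
\]
and $v(\bU)$ is its unconditional version.

\subsection{Proof of Theorem~\ref{thm:sym}}\label{sec:main}

We use two lemmas, which hold for all powers. The first says that an
entropy power is at most a mean squared prediction error. The second
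expresses the symmetry of mutual information.

\begin{lm}\label{lm:bounds}
For all real $t$ and $c$,
\begin{align}
v(\bY)&\le N+\|\bX_1+\bX_2\|^2,\label{eq:b1}\\
v(\bY|\bS_2)&\le N+\|\bX_1-t\bX_2\|^2,\label{eq:b2}\\
v(\bS_2|\bY)&\le d_2,\label{eq:b3}\\
v(\bS_1|\bS_2,\bY)&\le\|\bE_1-c\bE_2\|^2.\label{eq:b4}
\end{align}
\end{lm}

\begin{lm}\label{lm:ident}
We have $N\le v(\bY|\bS_2)<\infty$ and
\begin{align}
v(\bY|\bS_2)&=v(\bY)\,v(\bS_2|\bY),\label{eq:i1}\\
v(\bY|\bS_2)&=\frac{(1-\rho^2)N}{v(\bS_1|\bS_2,\bY)}
\qquad\text{if }\rho<1.\label{eq:i2}
\end{align}
\end{lm}

We also use the following identity, in which the cross terms cancel for
every real $t$:
\begin{equation}\label{eq:quad}
\|\bU-t\bV\|^2+t\|\bU+\bV\|^2=(1+t)\bigl(\|\bU\|^2+t\|\bV\|^2\bigr).
\end{equation}

Set
\[
a=N+P(1-\rho^2),\quad b=N+2P(1+\rho),\quad D_u=a/b .
\]
In the uncoded scheme $Y_k$ has variance $b$, and its covariance with
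each $S_{i,k}$ is $\sqrt P(1+\rho)$. Both distortions therefore equal
$1-P(1+\rho)^2/b=D_u$, which is the right-hand side of \eqref{eq:main}.

It remains to show that every scheme has $\max\{d_1,d_2\}\ge D_u$.
Suppose that one does not, and label the transmitters so that
\begin{equation}\label{eq:false}
d_1\le d_2<D_u .
\end{equation}
We shall show that $v(\bY|\bS_2)$ is both smaller than $a$ and at
least $a$.

\subsubsection{Upper Bound on $v(\bY|\bS_2)$}

By \eqref{eq:i1} and \eqref{eq:b3} we have $d_2>0$ and
$v(\bY|\bS_2)/d_2\le v(\bY)$. Using this, then \eqref{eq:b1},
\eqref{eq:b2} and \eqref{eq:quad} with $t=\rho$, and finally the power
constraints, we obtain
\begin{align}
\Bigl(1+\frac{\rho}{d_2}\Bigr)v(\bY|\bS_2)
&\le v(\bY|\bS_2)+\rho\,v(\bY)\nonumber\\
&\le(1+\rho)\bigl(N+\|\bX_1\|^2+\rho\|\bX_2\|^2\bigr)\nonumber\\
&\le(1+\rho)\bigl(N+P+\rho P\bigr)\nonumber\\
&=a+\rho b=\Bigl(1+\frac{\rho}{D_u}\Bigr)a .\label{eq:upper}
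\end{align}
The hypothesis of the theorem implies $\rho>0$. Since $d_2<D_u$, it
follows that $v(\bY|\bS_2)<a$.

\subsubsection{Lower Bound on $v(\bY|\bS_2)$}

If $\rho=1$, then $a=N$ and Lemma~\ref{lm:ident} gives
$v(\bY|\bS_2)\ge a$. For $\rho<1$ let
\[
c=\frac{\rho N-P(1-\rho^2)}{a} .
\]
The hypothesis of the theorem says precisely that $c\ge0$. Moreover,
\begin{equation}\label{eq:c}
1-c=\frac{1-\rho}{D_u}>0,\qquad 1+c=\frac{(1+\rho)N}{a} .
\end{equation}
Since $\bE_1-\bE_2$ is the error of the best estimate of $\bS_1-\bS_2$
from $\bY$, we have
$\|\bE_1-\bE_2\|^2\le\|\bS_1-\bS_2\|^2=2(1-\rho)$. Now apply
\eqref{eq:quad} with $(\bU,\bV,t)=(\bE_1,-\bE_2,-c)$, followed by
\eqref{eq:false} and \eqref{eq:c}:
\begin{align}
\|\bE_1-c\bE_2\|^2
&=(1-c)(d_1-cd_2)+c\|\bE_1-\bE_2\|^2\nonumber\\
&\le(1-c)^2D_u+2c(1-\rho)\nonumber\\
&=(1-\rho)(1+c)=\frac{(1-\rho^2)N}{a} .\label{eq:lower}
\end{align}
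By \eqref{eq:b4} and \eqref{eq:i2} this gives $v(\bY|\bS_2)\ge a$,
which contradicts the upper bound. \hfill$\Box$

{\bf Remark:} The number $c$ is the regression coefficient of $\bE_1$
on $\bE_2$ in the uncoded scheme. The threshold is thus the SNR at
which the correlation of the two uncoded errors changes sign.

\subsection{Proofs of Lemmas}\label{sec:lemmas}

For Lemma~\ref{lm:bounds}, let each $G_k$ be a function of
$(\bT,U^{k-1})$. We use the chain rule, the fact that conditioning does
not increase entropy, the maximum-entropy bound
$h(V)\le\frac12\ln(2\pi e\,\Ex[V^2])$ for a real random variable $V$
\cite[Chapter~8]{CT06}, and the concavity of the logarithm:
\begin{align*}
h(\bU|\bT)&=\sum_{k=1}^n h(U_k-G_k\,|\,\bT,U^{k-1})\\
&\le\frac n2\ln\bigl(2\pi e\,\|\bU-\bG\|^2\bigr).
\end{align*}
That is, $v(\bU|\bT)\le\|\bU-\bG\|^2$. The bounds
\eqref{eq:b1}--\eqref{eq:b4} follow from the respective choices
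\[
\bG=\mathbf 0,\quad (1+t)\bX_2,\quad \hat\bS_2,\quad
\hat\bS_1+c(\bS_2-\hat\bS_2).
\]
The second choice is allowed because $X_{2,k}$ is a function of
$(\bS_2,Y^{k-1})$. For the first two bounds we also used that $Z_k$ is
independent of $(X_{1,k},X_{2,k})$. \hfill$\Box$

For Lemma~\ref{lm:ident}, note that $(\bS_1,\bS_2,Y^{k-1})$ determines
both time-$k$ inputs and is independent of $Z_k$. The chain rule thus
gives $v(\bY|\bS_1,\bS_2)=N$, and with \eqref{eq:b1} we get
$N\le v(\bY|\bS_2)\le v(\bY)<\infty$. Hence $I(\bS_2;\bY)$ and
$I(\bS_1;\bY|\bS_2)$ are finite. Expanding each of them in two ways,
the second for $\rho<1$, yields
\begin{align*}
h(\bY)-h(\bY|\bS_2)&=h(\bS_2)-h(\bS_2|\bY),\\
h(\bY|\bS_2)-h(\bY|\bS_1,\bS_2)&=h(\bS_1|\bS_2)-h(\bS_1|\bS_2,\bY).
\end{align*}
These are \eqref{eq:i1} and \eqref{eq:i2}, because $v(\bS_2)=1$ and
$v(\bS_1|\bS_2)=1-\rho^2$. \hfill$\Box$

\subsection{Proofs of Theorems~\ref{thm:asym} and~\ref{thm:nec}}

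For Theorem~\ref{thm:asym} we repeat the argument with
\[
a=N+P_1(1-\rho^2),\quad b=N+P_1+P_2+2\rho\sqrt{P_1P_2}.
\]
The uncoded errors $\bE_i^u$ have $D_1^u=(N+P_2(1-\rho^2))/b$,
$D_2^u=a/b$, and
\[
\kappa\triangleq\langle\bE_1^u,\bE_2^u\rangle
=\frac{\rho N-(1-\rho^2)\sqrt{P_1P_2}}{b}\ge0 .
\]
Suppose that a scheme improves on both distortions, and label the
transmitters so that $d_1/D_1^u\le d_2/D_2^u<1$. The weight
$t=\rho\sqrt{P_1/P_2}>0$ satisfies $(1+t)(N+P_1+tP_2)=a+tb$, so the
chain \eqref{eq:upper} with this weight gives $v(\bY|\bS_2)<a$. For
$\rho=1$ this contradicts Lemma~\ref{lm:ident}.

For $\rho<1$, the uncoded reconstructions satisfy
$\hat\bS_1^u=\gamma\hat\bS_2^u$ with
\[
\gamma=\frac{\sqrt{P_1}+\rho\sqrt{P_2}}{\rho\sqrt{P_1}+\sqrt{P_2}}
\in[\rho,1/\rho],
\]
so $\bE_1^u-\gamma\bE_2^u=\bS_1-\gamma\bS_2$. Taking inner products
with $\bS_1$ and with $\bS_2$ gives
\[
D_1^u-\gamma\kappa=1-\gamma\rho\ge0,\qquad
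\gamma D_2^u-\kappa=\gamma-\rho\ge0 .
\]
Let $c=\kappa/D_2^u$ and $\lambda=c/\gamma$. The second relation shows
that $\lambda\in[0,1]$, and the first that
$d_1-c\gamma d_2\le(d_2/D_2^u)(D_1^u-\gamma\kappa)\le1-\gamma\rho$.
Hence, by \eqref{eq:quad} with
$(\bU,\bV,t)=(\bE_1,-\gamma\bE_2,-\lambda)$,
\begin{align*}
\|\bE_1-c\bE_2\|^2
&=(1-\lambda)(d_1-c\gamma d_2)+\lambda\|\bE_1-\gamma\bE_2\|^2\\
&\le(1-\lambda)(1-\gamma\rho)+\lambda\|\bS_1-\gamma\bS_2\|^2 .
\end{align*}
The uncoded errors meet this bound with equality, so its right-hand
side is $D_1^u-\kappa^2/D_2^u=(1-\rho^2)N/a$. As before, this gives the
contradiction $v(\bY|\bS_2)\ge a$. \hfill$\Box$

For Theorem~\ref{thm:nec}, first let $\rho<1$. Let $K$ be the Gram
matrix of $(\bE_1,\bE_2)$ and $\Sigma$ the covariance matrix of the
source, so that $0\preceq K\preceq\Sigma$. Put
$r=\langle\bX_1,\bX_2\rangle/\sqrt{P_1P_2}\in[-1,1]$. The best $c$ in
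\eqref{eq:b4} gives $v(\bS_1|\bS_2,\bY)\le\det K/d_2\le d_1$. Together
with Lemma~\ref{lm:ident} and \eqref{eq:b1}--\eqref{eq:b3} for
$t=r\sqrt{P_1/P_2}$, this yields
\begin{align*}
(1-\rho^2)N&\le\bigl(N+P_1+P_2+2|r|\sqrt{P_1P_2}\bigr)\det K,\\
(1-\rho^2)N&\le\bigl(N+P_i(1-r^2)\bigr)K_{ii},\qquad i=1,2,
\end{align*}
where the case $i=2$ follows by symmetry. Along a sequence of schemes
achieving $(D_1,D_2)$, pass to a limit point of $(K,r)$. There
$K_{ii}\le D_i$, and we take $\tilde\rho=|r|$. Writing the source pair
as a Gaussian reconstruction of covariance $\Sigma-K$ plus an
independent Gaussian error of covariance $K$ shows that
$R(D_1,D_2)\le\frac12\ln((1-\rho^2)/\det K)$, and the claim follows.

For $\rho=1$ take $\tilde\rho=1$. Here $d_1=d_2$, and $R(D_1,D_2)$ is
the positive part of $-\frac12\ln\min\{D_1,D_2\}$. The claim follows
from $N\le v(\bY)\,d_2\le(N+P_1+P_2+2\sqrt{P_1P_2})\,d_2$.
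\hfill$\Box$

\end{document}
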